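# The Complexity of Satisfiability for Linear Temporal Logic with Arbitrary Operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the standard temporal operators, satisfiability in Linear Temporal Logic (LTL) is NP-complete or PSPACE-complete. We ask whether this dichotomy extends to all fragments generated by the Boolean connectives and finitely many LTL-definable operators. It does not. For a wide range of bounds between polynomial and exponential, we construct one operator whose addition to "eventually" makes satisfiability equivalent to succinct reachability within that bound. Hence, unless NP = PSPACE, some fragment is neither in NP nor PSPACE-hard, and it is undecidable which fragments are in NP. We then show that the dichotomy returns when formulae can refer to the current time modulo a suitable constant. With such a clock, every finite set of operators containing "eventually" yields an NP-complete or a PSPACE-complete problem, and a decidable algebraic condition tells which.

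## 1. Introduction

Sistla and Clarke [SC85] proved that LTL satisfiability is NP-complete if $\mathsf F$ (eventually) is the only temporal operator, and PSPACE-complete with $\mathsf U$ (until) or with both $\mathsf F$ and $\mathsf X$ (next-time). Bauland, Schneider, Schnoor, Schnoor and Vollmer [BSS+09] looked for the sources of this hardness. They varied the Boolean connectives over Post's lattice and the temporal operators over a list of five. Every case they classified is in P, NP-complete, or PSPACE-complete.

This leaves the temporal side largely unexplored. Just as every Boolean function defines a connective, every LTL formula defines a temporal operator. Does every finite set of such operators lead to an NP-complete or a PSPACE-complete problem? Can one tell from the operators which case holds?

*Related work.* Lewis [Lew79] classified propositional satisfiability for arbitrary connectives. Restrictions of LTL concerning negation, past operators, nesting depth and the number of variables are treated in [Mar04, DS02]. For arbitrary definable modalities, general PSPACE upper bounds are due to Gastin and Kuske [GK03] and Rabinovich [Rab12]. Fragments generated by arbitrary modal formulae go back to Kuznetsov and Raţă; the survey [BCGM26] describes that tradition and its relation to [BSS+09].

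Algebraic conditions separating NP from PSPACE are known for membership and intersection problems in finite monoids [BMT92, FK18, Ste16]. They are the closest precursors of our positive result. That result also uses the stable monoids and position-dependent alphabets familiar from logics with modular predicates [DP13, KW15]. Our negative result uses corridor tilings [Chl86], and one of its corollaries uses Ladner's delayed diagonalization [Lad75].

*Our contribution.* We answer both questions in the negative, unless NP = PSPACE. Theorem 3.2 realizes a whole scale of complexities by fragments with two future operators, one of which is $\mathsf F$. For example, one such fragment is complete for simultaneous polynomial space and nondeterministic time $2^{O(\log^2 n)}$.

The difficult part is the upper bound. It must hold for all formulae, although these may feed arbitrary Boolean combinations into the new operator. Our operator runs an automaton whose instructions can be issued by rearranging and repeating the states of a model. A formula can prevent the resulting shortcuts only by linking its copies of the automaton into a corridor tiling, and such a tiling cannot last long.

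Theorem 3.10 answers both questions in the affirmative once a periodic clock is available. It covers every finite set of LTL-definable operators that contains $\mathsf F$. The boundary between NP and PSPACE is a decidable property of single operators, which we call *tameness*. Table 1 summarizes the results.

| finite set of operators containing $\mathsf F$ | without a clock | with a suitable clock |
|---|---|---|
| all operators tame | NP-complete | NP-complete |
| some operator not tame | no dichotomy; membership in NP undecidable | PSPACE-complete |

*Table 1. Complexity of satisfiability. The lower left entry assumes NP ≠ PSPACE.*

## 2. Preliminaries

A *structure* is an infinite sequence of assignments. A $k$-ary *temporal operator* $c$ is given by an LTL formula $\theta(p_1,\dots,p_k)$ over $\mathsf X$, $\mathsf U$ and the Boolean connectives. The formula $c(\varphi_1,\dots,\varphi_k)$ has the meaning of $\theta(\varphi_1,\dots,\varphi_k)$.

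For a finite set $O$ of operators, a *formula over $O$* is built from variables, $\wedge,\vee,\neg$ and the members of $O$. The problem $\mathrm{SAT}(O)$ asks whether such a formula holds at some position of some structure. We write $\mathsf G$ for $\neg\mathsf F\neg$.

For a fixed $D\ge1$, the problem $\mathrm{SAT}_D(O)$ also allows the *clock predicates* $m_0,\dots,m_{D-1}$. Here $m_r$ holds at the positions congruent to $r$ modulo $D$, which we call the positions of *phase* $r$. All these problems are NP-hard, and they are in PSPACE by [SC85]. Reductions are polynomial-time many-one reductions.

A *succinct graph* has vertex set $\{0,1\}^m$ and an edge relation given by a Boolean circuit. Reachability in succinct graphs is PSPACE-complete. With auxiliary variables for the gates, a short propositional formula expresses that a pair of vertices is an edge.

We use the following known results. The first restates the decision procedure of Sistla and Clarke. Its vertices record the currently true subformulae, those true at the start of the loop, and the eventualities fulfilled since then.

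**Theorem 2.1 ([SC85]).** *Every satisfiable LTL formula has an ultimately periodic model. From a formula, possibly with shared subformulae, one can compute in polynomial time a succinct graph with vertices $a,b$ such that the formula is satisfiable if and only if $b$ is reachable from $a$. A model $uv^\omega$ yields a path of length at most $|u|+|v|+2$.*

**Theorem 2.2 (see [DG08, PP04]).**

1. *The set of infinite words on which a counter-free automaton reaches a given absorbing state is effectively LTL-definable.*
2. *An LTL-definable language $L\subseteq A^\omega$ has a computable syntactic morphism $\eta$ from $A^*$ onto a finite aperiodic monoid. For nonempty words $u_i$, membership of $u_0u_1u_2\cdots$ in $L$ depends only on the values $\eta(u_i)$.*

The variety **DA** consists of the finite monoids that satisfy $(xy)^n y(xy)^n=(xy)^n$ whenever $(xy)^n$ is idempotent. The syntactic monoid of $L$ identifies two words if they are interchangeable in all contexts $x\,\square\,yz^\omega$ and $x(\square\,y)^\omega$.

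**Theorem 2.3 ([DK11, EVW02]).** *A regular language of infinite words has its syntactic monoid in **DA** if and only if it is definable in the temporal logic whose only operators are "sometime in the strict future" and "sometime in the strict past". Satisfiability for this logic is in NP.*

We also need two elementary facts about a finite aperiodic monoid $N$. A product equals the identity only if every factor does. An element $g$ of the minimal ideal satisfies $gNg=\{g\}$.

## 3. Results

### 3.1. Intermediate cases

**Definition 3.1.** A *bound* is a nondecreasing function $s:\mathbb N\to\mathbb N$ with $s(p)\le p$ that is computable in time polynomial in $p$. The problem $\mathrm{REACH}_s$ receives a succinct graph, vertices $a,b$, and a number $p$ in unary. It asks whether there is a path from $a$ to $b$ of length at most $p\,2^{s(p)}$.

This problem is NP-complete if $s$ is bounded. It is PSPACE-complete if $s(p)=p$ for almost all $p$.

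**Theorem 3.2.** *From a polynomial-time machine for a bound $s$, one can compute a temporal operator $c$ such that $\mathrm{SAT}(\{\mathsf F,c\})$ and $\mathrm{REACH}_s$ are reducible to each other.*

We first translate $s$ into a tiling problem. A *corridor system* consists of a finite set $T$ of tiles, a left color $\lambda(t)$ and a right color $\rho(t)$ for each tile, and a relation $V\subseteq T\times T$. There are two border colors $\vdash$ and $\dashv$. We require that $V$ *respects the borders*: for $(t,t')\in V$, both tiles or neither have left color $\vdash$, and both or neither have right color $\dashv$.

A *row* is a sequence $t_1,\dots,t_w$ with $\lambda(t_1)={\vdash}$, $\rho(t_w)={\dashv}$, and $\rho(t_j)=\lambda(t_{j+1})$ for $j<w$. A *tiling* is a sequence of rows of equal width in which consecutive rows are related by $V$ in every column. Its *height* is the number of rows. Let $H(n)$ be the greatest height of a tiling of width at most $n$.

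**Lemma 3.3.** *One can compute a corridor system with the following properties.*

1. *$H(n)\le 2n\,2^{s(n)}$.*
2. *From $p$ in unary, one can compute in polynomial time a width $w$ that admits a tiling of height greater than $p\,2^{s(p)}$.*
3. *There are four memory tiles $[x,y]$, for $x,y\in\{0,1\}$, such that $([x,y],[x',y'])\in V$ if and only if $y=x'$.*

*Proof.* Fix a deterministic one-tape machine that, on input $1^r2^{p-r}$, checks $r\le s(p)$ in polynomial time. Its accepting configurations repeat forever. A *configuration* of width $w$ has four tracks:

- a word $1^r2^{p-r}0^{w-p}$, which never changes;
- exactly one token;
- a binary counter on the first $r$ cells;
- a configuration of the machine.

If the token is not in the last cell, a move advances it by one cell and performs one machine step within the $w$ cells. If the token is in the last cell, the move is a *restart*. It requires that the machine is accepting and that the counter is not maximal. It returns the token to the first cell, increments the counter, and initializes the machine with the first track as input.

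Restarts are $w$ moves apart. Two restarts imply $r\le s(p)\le s(w)$, and there are fewer than $2^r$ restarts altogether. So at most $2w\,2^{s(w)}$ consecutive moves are possible, from any configuration.

Conversely, take $r=s(p)$, and let $w\ge p+2$ exceed the running time of the machine. Start with the token in the first cell, counter zero, and the machine initialized. Then $w2^r-1>p2^r$ moves are possible.

A nondeterministic finite automaton reading two configurations in parallel can check that they form a move. We may assume that it has one initial state $\vdash$, without incoming transitions, and one final state $\dashv$, without outgoing transitions. Take its transitions as tiles, with source and target as left and right color. Put $(t,t')$ into $V$ if the second symbol read by $t$ is the first symbol read by $t'$ and the pair respects the borders. Then tilings of height $h$ correspond to sequences of $h$ moves.

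Finally, add the memory tiles with a new color on both sides. They cannot occur in a row, so $H$ is unchanged. ∎

**The operator.** A *symbol* is a pair $(\kappa,t)\in\{0,1\}\times T$, where $\kappa$ is called the *control bit*. Its *left label* is $(\kappa,\lambda(t))$ and its *right label* is $(\kappa,\rho(t))$.

We define an automaton. Its state is either *dead*, which is absorbing, or consists of a stored tile $t\in T\cup\{\bot\}$, two *flags* $f_L,f_R$, and two *accumulators* $a_L,a_R$. Initially $t=\bot$ and all four bits are 0. It has the following instructions, each taking a symbol $(\kappa,t')$ as operand.

| instruction | effect |
|---|---|
| reset | Set all four bits to 0. |
| open | Set both flags to 1. |
| check$_\ell$, for each label $\ell$ | Clear $f_L$ if the left label of the operand is not $\ell$. Clear $f_R$ if its right label is not $\ell$. |
| put | Set $a_L:=a_L\vee f_L$ and $a_R:=a_R\vee f_R$. |
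| step | Die if $t\ne\bot$ and $(t,t')\notin V$. Otherwise store $t'$ and reset. |
| jump | Die if $t\neq\bot$, and ($a_L=1$ or $\lambda(t')={\vdash}$), and ($a_R=0$ or $\rho(t')={\dashv}$). Otherwise store $t'$ and reset. |

Steps and jumps are called *ticks*. Number the instructions $1,\dots,m$, and let $R=2m+5$. A *window* is a factor of length $R$, written as
$$y_1\,y_2\;u_1v_1\cdots u_mv_m\;z\;y_3\,y_4 .$$
On reading a window, the automaton does the following for $j=1,\dots,m$ in turn. If the control bits of $y_1y_2u_jv_jy_3y_4$ are $010101$, it executes instruction $j$ with operand $z$.

Fix a surjection from $\{0,1\}^k$ onto the symbols, so that $k$ formulae determine a symbol at each position. The *run from $i$* starts in the initial state and reads the windows beginning at $i,i+1,\dots$. We let

> $c(\varphi_1,\dots,\varphi_k)$ hold at $i$ if and only if the run from $i$ dies.

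This operator is LTL-definable. To see this, equip the automaton with a shift register for the last symbols read. Order its components as follows: register cells, flags, accumulators, stored tile, and a bit for death. Given the input symbol and the old values of the earlier components, each component is either left unchanged or set to a constant. Such a cascade of reset automata is counter-free, so Theorem 2.2 applies.

The operator is also *monotone in time*: if it holds at $i+1$, then it holds at $i$. Indeed, the run from $i+1$ cannot die before or at its first tick. After that tick, the run from $i$ is dead or in the same state.

**Events and tests.** Let $\Gamma$ be a finite alphabet. A *coloring* maps $\Gamma$ to symbols. Composing it with the left and right label gives its *left track* and *right track*, which are functions on $\Gamma$. A *test* is a copy of the automaton with a coloring and an arbitrary starting state.

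An *event* consists of an instruction, a *frame* in $\Gamma^6$, and an operand in $\Gamma$. A test *sees* the event if it gives the frame the control bits $010101$. It then executes the instruction on the colored operand; otherwise it does nothing. A window over $\Gamma$ thus amounts to a sequence of $m$ events.

Conversely, every sequence of events can be written as a word. Consider an event with instruction $j$, frame $y_1y_2uvy_3y_4$ and operand $z$. Let $W$ be the window with these letters $y_1,\dots,y_4,z$, with $u_jv_j=uv$, and with $u_iv_i=y_1y_1$ for $i\ne j$. The *code* of the event is
$$y_1^R\,W\,y_4^R .$$
In a concatenation of codes, every window other than the displayed ones begins or ends with two equal letters. Such a window has no effect on any test. So all tests process exactly the encoded events.

Let $e$ be a tick with operand $z$. A *partial chain* for $e$ is a sequence $g_1,\dots,g_p$ of tests that see $e$ such that

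- the right track of $g_j$ equals the left track of $g_{j+1}$ for $j<p$, and
- the tile that $g_1$ assigns to $z$ has left color $\vdash$.

It is a *chain* if, moreover, the tile that $g_p$ assigns to $z$ has right color $\dashv$. The tiles of a chain form a row. Since tracks include the control bit, the members of a chain see the same events.

**Lemma 3.4.** *Let $g_1,\dots,g_p$ be a chain for $e$ whose members survive $e$. Suppose they have seen an earlier tick, and let $e'$ be the most recent one. Then $e$ is a step, the tiles they store at $e'$ and $e$ are related by $V$, and $g_1,\dots,g_p$ is a chain for $e'$.*

*Proof.* The tick $e'$ cleared all bits. Since then, the right flag and accumulator of $g_j$ have agreed with the left flag and accumulator of $g_{j+1}$.

Suppose $e$ is a jump. The tile of $g_1$ has left color $\vdash$, so $g_1$ survives only if its $a_R$ is 1. Then $a_L=1$ for $g_2$, which in turn needs $a_R=1$, and so on. Finally $g_p$ dies, because its tile has right color $\dashv$.

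So $e$ is a step, and the tiles are related by $V$. The last assertion holds because $V$ respects the borders. ∎

The next lemma is the core of the construction. It says that chains are the only obstacle to shortening a model.

**Lemma 3.5.** *For any $n$ tests and any finite sequence of events over $\Gamma$, there is a sequence of at most $n^{O(1)}(H(n)+1)$ events over $\Gamma$ that takes each test to the same final state. The constants do not depend on $\Gamma$.*

*Proof.* Keep the at most $n$ events at which some test dies. Treat the pieces between them separately, ignoring tests that are already dead. We may thus assume that no test dies. Call a tick *guarded* if it has a chain. Removing repetitions shows that it then has a chain of length at most $n$.

**Claim 1.** *There are at most $nH(n)$ guarded ticks.*

Fix one of the at most $n$ assignments of control bits to $\Gamma$ used by the tests. Take the last tick that has a chain with these control bits, and choose such a chain of length at most $n$. Apply Lemma 3.4 repeatedly, going backwards. The rows stored by this chain, at all the ticks it sees up to that point, form a tiling. So there are at most $H(n)$ such ticks. This proves the claim.

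**Claim 2.** *For an unguarded tick $e$, there is a block of $O(n^3)$ events with the frame of $e$ that has the following effect. Every test that sees $e$, starting from any live state, survives, stores its tile for the operand of $e$, and ends with all four bits 0.*

Let $U$ be the set of right tracks of the tests that end a partial chain for $e$. Choose a set $\Gamma_0$ of at most $4n^2$ letters such that any two distinct tracks differ on $\Gamma_0$. The block consists of:

1. a reset;
2. for each $\pi\in U$: an open, then check$_{\pi(\gamma)}$ with operand $\gamma$ for every $\gamma\in\Gamma_0$, then a put;
3. a jump with the operand of $e$.

Just before the jump, a test that sees $e$ has $a_L=1$ exactly if its left track is in $U$. It has $a_R=1$ exactly if its right track is in $U$.

Suppose that its $a_L$ is 1 or that its new tile has left color $\vdash$. Then the test ends a partial chain, so its $a_R$ is 1. The right color of its new tile is not $\dashv$, because $e$ is unguarded. Hence the test survives the jump. This proves the claim.

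**Claim 3.** *A piece without guarded ticks can be replaced by $O(n^4)$ events.*

First replace each tick by a reset with the same frame. This does not change the evolution of flags and accumulators. Say that an event *writes* a flag of a test if the test sees it and it is a reset, an open, or a check that fails on that side. Keep only the following events:

1. for each test, the last reset it sees, and the reset that came from the last tick it saw;
2. for each accumulator, the first put executed with the corresponding flag equal to 1 after the test's last reset (or after the start, if there is no reset);
3. for each flag, the last event writing it before each put kept in (2), and the last event writing it in the whole piece.

Events in this list that do not exist are omitted. We keep $O(n^2)$ events. By (3), all flags have their original values at every kept put and at the end. By (1) and (2), the accumulators therefore have their original final values.

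Now replace each reset that came from the last tick of some test by the block of Claim 2 for that tick. On the four bits, the block acts exactly like the reset. Each test ends with the tile of its last tick, or with its starting tile if it saw no tick. So all final states are the original ones. This proves the claim.

To finish, keep the guarded ticks and apply Claim 3 to the pieces between them. ∎

**Lemma 3.6.** $\mathrm{SAT}(\{\mathsf F,c\})$ *reduces to* $\mathrm{REACH}_s$.

*Proof.* Let $q$ be the number of states of the automaton. We first transfer Lemma 3.5 to words. Suppose we are given $n$ colorings and a word $x$ of length at least $R$. Let $\Gamma$ be the set of letters of $x$, and form $qn$ tests by combining each coloring with each starting state.

Shorten the event sequence of the windows inside $x$, and let $Y$ be the concatenation of the resulting codes. Let $x_1$ and $x_2$ be the prefix and suffix of $x$ of length $R-1$. Let $y$ be the last letter of $x_1$ and $y'$ the first letter of $x_2$. Put
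$$x'=x_1\,y^R\,Y\,y'^R\,x_2 .$$
Apart from the windows displayed in the codes, every window inside $x'$ begins or ends with two equal letters. Thus $x'$ has the following properties:

- it uses only letters of $x$;
- it has the same first and last $R-1$ letters as $x$;
- under each coloring, its windows induce the same transformation of states as those of $x$;
- its length is at most $n^{O(1)}(H(qn)+1)$.

Now let $\varphi$ be satisfiable, with $n$ subformulae. Take an ultimately periodic model in which $\varphi$ holds at position 0. Label each position with the set of subformulae true there. This gives a word $uv^\omega$ of labels, where we take $u$ nonempty. Each subformula headed by $c$ colors the labels according to the truth values of its arguments.

Each subformula headed by $\mathsf F$ or $c$ holds on an initial segment of the positions, and hence is constant on $v^\omega$. Mark the following positions:

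- position 0;
- the last position of each such segment that is finite and nonempty;
- for each $\mathsf F\psi$ that holds everywhere, a position of $v$ where $\psi$ holds.

Call the maximal unmarked factors of $u$ and of $v$ *stretches*. Replace each stretch $x$ of length at least $R$ by $x'$, obtaining $u'v'^{\,\omega}$. Each temporal subformula still labels an initial segment. If that segment is finite and nonempty, it ends at the same marked position as before.

We show by induction on subformulae that the new labels are correct. The Boolean cases are immediate. For $\mathsf F\psi$, the marked positions supply the witnesses, and a label containing $\psi$ also contains $\mathsf F\psi$.

Consider a subformula headed by $c$. The two words have the same windows, except for those inside a single stretch, and the latter have the same overall effect. So a run from a marked position, or from the beginning of a stretch, dies in one word exactly if it dies in the other. This applies to position 0, to the beginning of each copy of the loop, to the last position labelled with the subformula, and to the position after it. Monotonicity in time settles all other positions.

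By Lemma 3.3, $\varphi$ therefore has a model with $|u'|+|v'|\le n^{O(1)}2^{s(qn)}$. Expand $c$ by its definition, sharing subformulae, and apply Theorem 2.1. Since $s$ is nondecreasing, a sufficiently large polynomial $p$ in $n$ completes the instance of $\mathrm{REACH}_s$. ∎

**Lemma 3.7.** $\mathrm{REACH}_s$ *reduces to* $\mathrm{SAT}(\{\mathsf F,c\})$.

*Proof.* Take an instance with $a\ne b$, and let $\ell=p\,2^{s(p)}$. Add a loop at $b$. Form a layered graph with an edge from $(v,i)$ to $(v',i+1)$ whenever $0\le i\le\ell$ and $(v,v')$ is an edge. Let $w$ be the width from Lemma 3.3(2).

We use a variable $\kappa$, vectors of variables $\tau_1,\dots,\tau_w$ that encode tiles, and vectors $\bar x,\bar y$ that encode vertices of the layered graph. Let $\psi$ say that $\tau_1,\dots,\tau_w$ is a row and that $(\bar x,\bar y)$ is an edge. Let $\alpha$ say that $\bar x=(a,0)$, and let $\beta$ say that the first component of $\bar x$ is $b$. Writing the arguments of $c$ as the symbols they encode, we put
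$$\varphi=\mathsf G\psi\wedge\bigwedge_{j}\neg c(\kappa,\tau_j)\wedge\bigwedge_i\neg c(\kappa,[x_i,y_i])\wedge c(\kappa,[0,\alpha])\wedge c(\kappa,[\beta,0]).$$

Suppose $\varphi$ is satisfied. All its tests see the same events, and the tests for $\tau_1,\dots,\tau_w$ form a chain for every tick they see. By Lemma 3.4, every tick after the first is a step. Since the tests for $[x_i,y_i]$ survive, the edges at the operands of consecutive ticks form a path.

The test for $[0,\alpha]$ dies, so one of these edges leaves $(a,0)$. It must be the first, because no edge enters layer 0. The test for $[\beta,0]$ dies, so a later edge leaves some $(b,i)$, where $i\le\ell$. Hence there is a path from $a$ to $b$ of length at most $\ell$.

Conversely, take such a path, lift it to the layered graph, and append the loop at $b$. The result has between 2 and $\ell+1$ edges. Pair these edges with consecutive rows of a tiling of width $w$, obtaining assignments that satisfy $\psi$.

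For each of these assignments, form a step event with that assignment as operand. Build the frames from two assignments satisfying $\psi$, one with $\kappa=0$ and one with $\kappa=1$, so that all tests see the events. Concatenate the codes and repeat the last letter forever. This structure satisfies $\varphi$. ∎

Lemmas 3.6 and 3.7 prove Theorem 3.2.

**Corollary 3.8.**

1. *There is an operator $c$ such that $\mathrm{SAT}(\{\mathsf F,c\})$ is complete for the class of problems accepted by nondeterministic machines in polynomial space and, simultaneously, time $2^{O(\log^2n)}$.*
2. *If NP ≠ PSPACE, there is an operator $c$ such that $\mathrm{SAT}(\{\mathsf F,c\})$ is neither in NP nor PSPACE-hard.*
3. *From a Turing machine $M$, one can compute an operator $c$ such that $\mathrm{SAT}(\{\mathsf F,c\})$ is PSPACE-complete if $M$ halts and NP-complete otherwise. So if NP ≠ PSPACE, it is undecidable whether $\mathrm{SAT}(O)$ is in NP.*

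*Proof.* For (1), take $s(p)=\min(p,\lceil\log(p+1)\rceil^2)$. Applied to configuration graphs, $\mathrm{REACH}_s$ is complete for the stated class.

For (3), let $s(p)=p$ if $M$ halts within $p$ steps, and $s(p)=0$ otherwise.

For (2), we use delayed diagonalization [Lad75]. Requirement $2i$ says that the $i$-th NP machine does not accept $\mathrm{REACH}_s$. Requirement $2i+1$ says that the $i$-th polynomial-time function does not reduce QBF to $\mathrm{REACH}_s$.

Start with $k(0)=s(0)=0$. Given the values up to $p$, run $p$ steps of an exhaustive search for an input witnessing requirement $k(p)$. Stop the search if it needs a value of $s$ that is not yet defined. Put $k(p+1)=k(p)+1$ if a witness is found, and $k(p+1)=k(p)$ otherwise. Put $s(p+1)=p+1$ if $k(p+1)$ is even, and $s(p+1)=s(p)$ otherwise. Then $s$ is a bound.

If $k$ were eventually constant, the corresponding requirement would have no witness. For an even final value, $\mathrm{REACH}_s$ would be PSPACE-complete and in NP. For an odd final value, $s$ would be bounded, so $\mathrm{REACH}_s$ would be in NP while QBF reduces to it. Both cases contradict NP ≠ PSPACE. So all requirements are met. ∎

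### 3.2. A dichotomy with a clock

The shortcuts above insert letters freely, which a clock can prevent. We now classify all sets of operators containing $\mathsf F$ in that setting.

Let $c$ be a $k$-ary operator and $A=\{0,1\}^{k+1}$. The *graph* of $c$ is the LTL-definable language $L\subseteq A^\omega$ given by
$$\mathsf G\big(p_{k+1}\leftrightarrow c(p_1,\dots,p_k)\big).$$
Let $\eta$ be its syntactic morphism. We use three equivalences:

- $u\equiv v$ means $\eta(u)=\eta(v)$.
- For infinite words, $\alpha\approx\beta$ means that $x\alpha\in L\Leftrightarrow x\beta\in L$ for all $x\in A^*$.
- For finite words, $u\sim v$ means that $u\alpha\approx v\alpha$ for all $\alpha\in A^\omega$.

The relation $\sim$ is a congruence, and $\equiv$ refines it.

Let $d\geq1$ be least with $\eta(A^d)=\eta(A^{2d})$. It exists because the sets $\eta(A^j)$ form a finite semigroup. Then $\eta(A^{jd})=\eta(A^d)$ for all $j\ge1$.

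A *block word* is a word whose length is a multiple of $d$. Its *content* $\operatorname{cont}(u)$ is the set of pairs $(a,r)$ such that the letter $a$ occurs in $u$ at a position congruent to $r$ modulo $d$. An *idempotent* is a nonempty block word $u$ with $u\equiv uu$.

**Definition 3.9.** The operator $c$ is *tame* if the following hold for every idempotent $u$ and every block word $v$ with $\operatorname{cont}(v)\subseteq\operatorname{cont}(u)$:
$$\text{(T1)}\quad uvu\sim u,\qquad\qquad\text{(T2)}\quad (uv)^\omega\approx u^\omega .$$

These conditions depend only on the images and contents of $u$ and $v$. There are finitely many possibilities, and they can be computed. So tameness is decidable. An operator whose graph has its syntactic monoid in **DA** is tame. By Theorem 2.3, this includes $\mathsf F$, its strict version, and "infinitely often".

**Theorem 3.10.** *Let $O$ be a finite set of temporal operators with $\mathsf F\in O$.*

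1. *If every operator in $O$ is tame, then $\mathrm{SAT}_D(O)$ is NP-complete for every $D\ge 1$.*
2. *Otherwise one can compute a number $D_0$ such that $\mathrm{SAT}_D(O)$ is PSPACE-complete for every positive multiple $D$ of $D_0$.*

*Proof of (1).* Let $\Delta$ be a common multiple of $D$ and of the numbers $d$ of all operators in $O$. Regard the graph $L$ of an operator as a language over the alphabet $A^\Delta$. We show that its syntactic monoid is in **DA**.

Let $u,v,y$ be words over this alphabet such that $u$ is an idempotent and every letter of $v$ occurs in $u$. It suffices to show that $uvu$ and $u$ are interchangeable. For contexts of the first kind, this is (T1).

For contexts of the second kind, choose $j$ such that $w=(uy)^j$ and $w'=(uvuy)^j$ are idempotents. They have the same content, and $w\sim w'$ by (T1). Using (T2) twice, we get
$$(uy)^\omega=w^\omega\approx(ww')^\omega=w(w'w)^\omega\approx w\,w'^{\,\omega}\approx w'^{\,\omega}=(uvuy)^\omega .$$
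So $L$, read in blocks of length $\Delta$, is defined by a fixed formula of the logic in Theorem 2.3.

Given $\varphi$, introduce a variable for each subformula. Then $\varphi$ is satisfiable if and only if these variables can be interpreted so that:

- the Boolean connectives and clock predicates are respected everywhere;
- for each temporal subformula, the word formed by its arguments and its value lies in the graph of its operator;
- the variable for $\varphi$ is true somewhere.

Group the positions into blocks of length $\Delta$, with $\Delta$ copies of each variable. The clock predicates become constants. The three conditions become a formula of polynomial size in the logic of Theorem 2.3. ∎

For (2), fix an operator $c\in O$ that is not tame. A set of words of equal length is a *product* if it is the Cartesian product of its projections to single positions.

**Lemma 3.11.** *One can compute an idempotent $u$, a multiple $m$ of $d$, and a set $C\subseteq A\times\{0,\dots,d-1\}$, and define a decidable set of "safe" block words, with the following properties. The safe words of length $m$ have content in $C$ and do not form a product. Moreover, one of the following holds.*

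- *Finite case. There are finitely many pairs $(x,\alpha)$, with $\alpha$ ultimately periodic, such that block words $w_1,\dots,w_N$ are all safe if and only if, for all these pairs,*
$$x\,uw_1\cdots uw_N\,u\alpha\in L\iff xu\alpha\in L .\tag{1}$$
- *Infinite case. There is a word $x$ such that*
$$x\,uw_1uw_2\cdots\in L\iff xu^\omega\in L\tag{2}$$
*holds if all $w_i$ are safe, and fails if all $w_i$ are block words with content in $C$ and infinitely many are unsafe.*

*Proof.* **Case 1:** (T1) fails for some $u,v$. Call $w$ safe if $uwu\sim u$, and let $C$ contain all pairs. Then $v$ is unsafe.

The quotient of $A^*$ by $\sim$ is finite and aperiodic. In it, the classes of the words $uwu$ lie in a monoid whose identity is the class of $u$. Hence $uw_1\cdots uw_Nu\sim u$ exactly if all $w_i$ are safe. Since $L$ is regular, finitely many pairs $(x,\alpha)$ with $\alpha$ ultimately periodic suffice to separate the classes of $\sim$. This gives the finite case.

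**Case 2:** (T1) holds and (T2) fails. Among the pairs $(u,v)$ violating (T2), choose one for which $C=\operatorname{cont}(u)$ is maximal under inclusion. Call a block word *admissible* if its content is contained in $C$. Let $N$ be the monoid of images of admissible words.

Choose a word $g$ of content $C$ whose image lies in the minimal ideal of $N$. Then $gwg\equiv g$ for every admissible $w$. For every idempotent $u$ of content $C$ and every admissible $w$, we have
$$uwg^\omega\approx ug^\omega\qquad\text{and}\qquad(ug)^\omega\approx ug^\omega .\tag{3}$$
The first holds because $uwg\equiv u(wg)ug\sim ug$ by (T1). The second holds because $(ug)^\omega\approx(ugg)^\omega=ug(gug)^\omega\approx ug^\omega$.

Call an idempotent $u$ of content $C$ *exceptional* if $u^\omega\not\approx ug^\omega$. Exceptional words exist. Indeed, take the chosen pair $(u,v)$ and an idempotent power $u'$ of $uv$. Then $u^\omega\not\approx u'^{\,\omega}$, whereas $ug^\omega\approx u'g^\omega$ by (3). So $u$ or $u'$ is exceptional.

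Order the idempotent elements of $N$ by putting $f\le e$ if $ef=fe=f$. From now on, let $u$ be an exceptional word for which $e=\eta(u)$ is minimal. Call a block word $w$ safe if $uwu\equiv u$.

By (3), the pair $(u,g)$ violates (T2). In particular, $v:=g$ is unsafe. If $w$ is safe, then $(uwu,g)$ also violates (T2). By the maximality of $C$, every safe word is therefore admissible.

Let $\gamma=uw_1uw_2\cdots$ with all $w_i$ admissible. If all are safe, then $\gamma\approx u^\omega$. Suppose instead that infinitely many are unsafe. We have $\gamma\approx(uw_1u)(uw_2u)\cdots$. By Ramsey's theorem, the factors can be grouped into nonempty products $f_0f_1f_2\cdots$ such that $f_1,f_2,\dots$ all have the same idempotent image $f\in eNe$.

Some $f_i$ with $i\ge1$ contains a factor $uw_ju$ with $w_j$ unsafe, so $f\ne e$. Thus $f<e$, and $f_1$ is not exceptional. Since $f_0$ begins with $u$, (3) gives
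$$\gamma\approx f_0f_1^\omega\approx f_0f_1g^\omega\approx ug^\omega\not\approx u^\omega .$$
Any $x$ that distinguishes $ug^\omega$ from $u^\omega$ gives the infinite case.

**Failure of the product property.** In both cases we have an unsafe $v$ with $\operatorname{cont}(v)\subseteq\operatorname{cont}(u)$. Choose $b\in A^d$ with $b\equiv u$, and put $\ell=|u|/d$. The word $v'=b^\ell vb^\ell$ is unsafe. Let $m$ be its length.

The word $b^{m/d}$ and all words $b^iub^j$ of length $m$ are safe. The first agrees with $v'$ outside $v$. For each position inside $v$, some $b^iub^j$ agrees with $v'$ at that position, because $\operatorname{cont}(v)\subseteq\operatorname{cont}(u)$. So the safe words of length $m$ do not form a product.

All choices above can be made by searching through finitely many images and contents. ∎

Next we isolate a dependence between two single positions.

**Lemma 3.12.** *There are positions $i<j$, letters $\beta_0,\beta_1,\gamma_0,\gamma_1$, and a set $W\subseteq A^m$ with the following properties. The set $W$ consists of the words with content in $C$ that have prescribed letters at some positions other than $i,j$. At positions $(i,j)$, some safe word in $W$ has $(\beta_0,\gamma_0)$, some has $(\beta_1,\gamma_1)$, and none has $(\beta_1,\gamma_0)$.*

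*Proof.* Start with the safe words of length $m$, viewed as a relation. Consider the relations obtained by repeatedly projecting away a coordinate, or fixing a coordinate to a letter and then dropping it. Among those that are not products, take a relation $Q$ of least arity. Its arity is at least 2.

Let $z\notin Q$ belong to the product of the projections of $Q$. By minimality, there are tuples $z^1,z^2\in Q$ that differ from $z$ only in coordinate 1 and only in coordinate 2, respectively.

Suppose there were a third coordinate. Fixing it to $z_3$ would yield a product containing the restrictions of $z^1$ and $z^2$. It would then contain the restriction of $z$, a contradiction.

So $Q$ is binary. Write $z=(\beta_1,\gamma_0)$, $z^1=(\beta_0,\gamma_0)$ and $z^2=(\beta_1,\gamma_1)$. The fixed coordinates define $W$. ∎

*Proof of Theorem 3.10(2).* Put $P=|u|+m$ and $\delta=j-i$. Write each $\alpha$ from Lemma 3.11 as $yz^\omega$. Choose $D_0$ to be a multiple of $P$, of $\delta$, and of all lengths $|z|$. Choose it also larger than $2P$ plus the greatest of the lengths $|x|$ and $|y|$. Let $D$ be a multiple of $D_0$.

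We reduce from succinct reachability. Add a loop at every vertex and an edge from the target $b$ to the source $a$. This does not change whether $b$ is reachable from $a$. Our formula requires $m_0$ at the point of evaluation, from which we number the positions.

*Zones.* In the finite case, variables $Z_0,\dots,Z_3$ divide time into four consecutive intervals. Each begins at phase 0, and $Z_0$ and $Z_2$ have length exactly $D$. To enforce this, require $Z_0\wedge\mathsf FZ_3$, and that exactly one zone variable holds at each position. Add the conjuncts
$$\mathsf G\Big(Z_h\to\mathsf G\bigvee_{h'\ge h}Z_{h'}\Big)\qquad(h\le3),$$
$$\mathsf F\big(Z_h\wedge m_{D-1}\wedge\mathsf G(m_0\to\neg Z_h)\big)\qquad(h\le2),$$
$$\neg\mathsf F\big(Z_h\wedge m_{D-1}\wedge\mathsf F(Z_h\wedge m_0)\big)\qquad(h=0,2).$$
In the infinite case, we use in the same way just $Z_0$, of length $D$, followed by an infinite zone $Z_1$.

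*Wires.* Let $\xi,\zeta$ be literals and $0\le\sigma<P$. Cut time into segments of length $P$, beginning at position $D-P+\sigma$. A segment is *relevant* if it starts before the end of $Z_1$. The zone and phase of a position determine whether it lies in a relevant segment, and its offset in that segment.

The *wire* for $(\xi,\zeta,\sigma)$ uses fresh variables that spell a letter of $A$ at each position. A constraint under $\mathsf G$ says that every relevant segment spells $uw$ with $w\in W$, subject to two conditions:

- letter $i$ of $w$ is $\beta_1$ if $\xi$ holds at that position, and $\beta_0$ otherwise;
- letter $j$ of $w$ is $\gamma_1$ if $\zeta$ holds at that position, and $\gamma_0$ otherwise.

Each restriction concerns a single position, so this constraint is propositional in the variables and clock predicates.

The wire also asserts the equivalences (1), or the equivalence (2), for its words $w$. For each equivalence, another fresh family of variables spells the infinite word on the left-hand side. It spells $x$ immediately before the first segment and copies the relevant segments. In the finite case it continues with $u\alpha$. By the choice of $D$, the letters of $x$ and $u\alpha$ are determined by zone and phase.

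Let $p_1,\dots,p_{k+1}$ be this family. Let $\chi$ be the combination of $Z_0$ and clock predicates that holds from the beginning of $x$ onwards. The word lies in $L$ if and only if
$$\mathsf G\big(\chi\to(p_{k+1}\leftrightarrow c(p_1,\dots,p_k))\big)$$
holds. We assert this formula or its negation, according to the fixed truth value of the right-hand side of the equivalence. Each wire has constant size.

Take the wires for all $P$ values of $\sigma$. Every position $q$ of $Z_1$ carries letter $i$ of a relevant segment in one of them. By Lemmas 3.11 and 3.12, these wires enforce
$$\xi\text{ at }q\quad\Longrightarrow\quad\zeta\text{ at }q+\delta .$$
They do so for all $q$ in $Z_1$ in the finite case, and for almost all $q$ in the infinite case. Conversely, if $\xi$ at $q$ always has the same value as $\zeta$ at $q+\delta$, all segments can be made safe. The wires are then satisfied.

*The reduction.* Use vectors $\bar z,\bar z'$ for vertices, and require under $\mathsf G$ that $(\bar z,\bar z')$ is an edge. For each coordinate $l$, add all wires for $(z'_l,z_l)$ and for $(\neg z'_l,\neg z_l)$. They force $\bar z'$ at $q$ to equal $\bar z$ at $q+\delta$, in the range of $q$ just described. Finally, add
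$$\mathsf F\Big(Z_1\wedge m_0\wedge(\bar z=a)\wedge\mathsf F\big(Z_1\wedge m_0\wedge(\bar z=b)\big)\Big),$$
prefixed by $\mathsf G$ in the infinite case.

Suppose the formula is satisfied. The two positions given by the last conjunct differ by a multiple of $\delta$. In the infinite case, they can be chosen after all unsafe segments. Reading $\bar z$ at every $\delta$-th position between them gives a path from $a$ to $b$.

Conversely, suppose $b$ is reachable from $a$. Using the added edges, choose an infinite walk $v_0v_1\cdots$ that visits each of $a$ and $b$ infinitely often at indices divisible by $D/\delta$. At position $q$, set $\bar z=v_{\lfloor q/\delta\rfloor}$ and $\bar z'=v_{\lfloor q/\delta\rfloor+1}$. Make $Z_1$ long enough and all segments safe. This satisfies the formula. ∎

## 4. Conclusion

The NP/PSPACE dichotomy for the standard temporal operators does not extend to all fragments of LTL, unless NP = PSPACE. It already fails with all Boolean connectives, $\mathsf F$, and one further future operator. Under the same assumption, no algorithm can determine from the operators whether satisfiability is in NP.

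With a suitable periodic clock, the classification is complete and effective for all sets containing $\mathsf F$. A single operator that is not tame can then carry one bit over a fixed distance, arbitrarily often, and this suffices for PSPACE-hardness. Tame operators keep the problem in NP, in any combination and with any fixed clock.

Several questions remain. Our dichotomy concerns future operators definable in LTL. It would be interesting to extend it to past operators and to arbitrary regular operators, and to remove the assumption that $\mathsf F$ is present. We also do not know whether intermediate complexities occur for operators definable from $\mathsf U$ alone.
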